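\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cmc}{\mbox{\rm CMC-$1$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[CMC-1 surfaces with prescribed conformal type and monodromy]
{Mean curvature $1$ surfaces in $H^3$ with irregular ends\\
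and prescribed conformal type and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossman, Umehara and Yamada constructed complete constant mean curvature
$1$ (\cmc) surfaces in hyperbolic $3$-space with finite total curvature
and irregular ends, on Riemann surfaces generated by reflections of a
triangle. We show that no symmetry is needed.

Let $M$ be any closed Riemann surface of genus $\gamma$ with $n\ge1$ points
removed. For every representation of $\pi_1(M)$ in $\SU(2)$ and every
nonempty set of ends, we construct a complete conformal \cmc{} immersion of
$M$ which has that monodromy and exactly those irregular ends. Its total
absolute curvature is at most $412\pi(\gamma+n)$, which is optimal up to the
constant factor. The empty set of irregular ends cannot be prescribed in
general.
\end{abstract}
\maketitle

\section*{Introduction}

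A complete surface of constant mean curvature one (\cmc) and finite total
curvature in the hyperbolic $3$-space $H^3$ carries three pieces of global
data:
\begin{enumerate}
\item Its conformal type, which is that of a closed Riemann surface with
finitely many points, the \emph{ends}, removed.
\item The set of \emph{irregular} ends, at which the hyperbolic Gauss map
has an essential singularity. The other ends are \emph{regular}.
\item Its \emph{monodromy}, a representation of the fundamental group in
$\SU(2)$. The surface is \emph{irreducible} if this representation is not
conjugate to a diagonal one.
\end{enumerate}
We ask which combinations of these data occur, and how much total curvature
they require.

Bryant \cite{Bryant} described \cmc{} surfaces by holomorphic data, and his
Enneper cousin is the basic example with an irregular end. The global theory
was developed by Umehara and Yamada \cite{UY}, and symmetric irreducible
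surfaces of positive genus with regular ends were constructed in
\cite{RUY97}. The first irreducible surfaces with finite total curvature and
irregular ends are due to Rossman, Umehara and Yamada \cite{RUY}. Their main
theorem \cite[Theorem 2.3]{RUY} needs a Riemann surface generated by
reflections of a triangle, together with a symmetric function and a
symmetric quadratic differential whose zeros match the branch points of the
function. It gives examples of genus zero with dihedral or Platonic symmetry,
and an example on the square torus. Irreducibility is obtained under a
further residue condition.

Two later lines of work dispense with symmetry. Pirola \cite{Pirola}
realized any irreducible monodromy on any punctured closed Riemann surface.
However, he has to remove an additional, uncontrolled finite set, and he
points out that he cannot prove completeness. Alarc\'on, Castro-Infantes and
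Hidalgo \cite{ACH} found complete \cmc{} immersions of every open Riemann
surface, and Alarc\'on and Hidalgo \cite{AH} found proper ones. These
immersions have trivial monodromy, and the theorems do not give finite total
curvature. For minimal surfaces in Euclidean space, where the period problem
is abelian, finite total curvature can be achieved on every punctured closed
Riemann surface; see \cite{AL} and the references there.

We prove that the three data can be prescribed independently, provided that
at least one end is irregular, and that the total curvature can be bounded
linearly in the genus and the number of ends (Theorem~\ref{thm:main}). The
bound is uniform in the conformal structure and in the monodromy. Neither the
proviso nor the linear order of growth can be improved. We do not determine
the best constant, and unlike \cite{RUY} we do not prescribe the Hopf
differential or any symmetry of the surface.

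The proof reduces the non-abelian period problem to the exactness of a single
$1$-form $e^h(\cdots)$, where $h$ is an unknown meromorphic function. We work
with sections of flat bundles as in \cite{Pirola}, and we borrow from there
the use of homogeneous equations and a dimension count. The reduction is a
relative of the correspondence between null curves in $\C^3$ and in
$\SL(2,\C)$ in \cite{MUY}. Forstneri\v c and Ohsawa \cite{FO} solved a
similar exponential period problem by Mergelyan approximation, which does not
control the degree of $h$. We instead take $h$ large and make the
contributions of its saddle points cancel.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:metric} we
construct an auxiliary spherical metric and state the main theorem, whose
consequences are given in Section~\ref{sec:cor}. The saddle points are
arranged in Section~\ref{sec:saddle}, and the theorem is proved in
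Section~\ref{sec:proof}. Section~\ref{sec:torus} shows that most
once-punctured tori force an irregular end.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\overline M$ is a closed Riemann surface of genus $\gamma$ with
canonical bundle $K$, and
\[
 P=\{p_1,\dots,p_n\}\subset\overline M\quad(n\ge1),\qquad
 M=\overline M\setminus P,\qquad s=\gamma+n .
\]
The group $\pi_1(M)$ is free of rank $2\gamma+n-1$ and acts on the universal
cover $\widetilde M$. We write $a\star g$ for the M\"obius action of a matrix
$a$, and $[v,w]=\det(v,w)$ for $v,w\in\C^2$.

\subsection*{CMC-1 surfaces and their monodromy}
The following facts are from \cite{Bryant,UY}; see also
\cite[Section 1]{RUY}. Let $H^3=\{aa^*;\ a\in\SL(2,\C)\}$. The conformal
\cmc{} immersions of $M$ are the maps $f=FF^*$, where
$F\colon\widetilde M\to\SL(2,\C)$ is a holomorphic immersion satisfying
\begin{equation}\label{eq:lift}
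 \det dF=0,\qquad F\circ\tau=F\rho(\tau)^{-1}\quad(\tau\in\pi_1(M))
\end{equation}
for a homomorphism $\rho\colon\pi_1(M)\to\SU(2)$, the monodromy. The
secondary Gauss map $g$, the Hopf differential $Q$ and the induced metric
$ds^2$ are given by
\begin{equation}\label{eq:data}
 F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,\qquad
 Q=\omega\,dg,\qquad ds^2=(1+|g|^2)^2|\omega|^2 .
\end{equation}
The map $g$ is \emph{$\rho$-equivariant}, that is,
$g\circ\tau=\rho(\tau)\star g$. A \emph{rotation} replaces $F,g,\rho$ by
$Fa^{-1}$, $a\star g$, $a\rho a^{-1}$ with $a\in\SU(2)$. It does not change $f$.

Any nonconstant $\rho$-equivariant meromorphic function $g$ defines a
spherical pseudometric $4|dg|^2/(1+|g|^2)^2$ on $M$. We call $g$
\emph{conical} at $p_j$, with exponent $\theta_j>0$, if after a rotation
$g=z^{\theta_j}$ in a suitable coordinate centered at $p_j$.

The total absolute curvature $\TA(f)$ is the area of the pseudometric of the
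secondary Gauss map. Suppose that $f$ is complete, $\TA(f)<\infty$ and
$Q\not\equiv0$. Then $g$ is conical at each end, and $Q$ is meromorphic on
$\overline M$. The end $p_j$ is regular if and only if $\ord_{p_j}Q\ge-2$.
On $M$, the branch order of $g$ equals the order of $Q$, so the Gauss--Bonnet
formula gives
\begin{equation}\label{eq:TA}
 \TA(f)=2\pi\Bigl(2\gamma-2+\sum_{j=1}^n(\theta_j-1-\ord_{p_j}Q)\Bigr).
\end{equation}

\subsection*{Two standard tools}
The first follows from the Riemann--Roch theorem, and the second from the
inverse function theorem.
\begin{enumerate}
\item[(R)] If $D'\ge0$ and $\deg(D-D')\ge2\gamma-1$, then global sections of
$\cO(D)$ realize arbitrary jets along $D'$. If $\deg D\ge2\gamma$, then
$\cO(D)$ has no base points.
\item[(S)] Suppose that holomorphic maps into $\C^N$ converge uniformly near
a point $t_0$ to a map which vanishes at $t_0$ and has surjective
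differential there. Then they eventually have zeros tending to $t_0$, at
which their differentials are surjective.
\end{enumerate}

\section{Spherical metrics with double branch points}\label{sec:metric}

Our construction starts from a spherical pseudometric with the desired
monodromy. It will not be the pseudometric of the final surface, but it will
have the same exponents at the ends.

\begin{proposition}\label{prop:g}
For every $\rho\colon\pi_1(M)\to\SU(2)$ there is a nonconstant
$\rho$-equivariant meromorphic function $g_0$ on $\widetilde M$ such that:
\begin{enumerate}
\item $g_0$ is conical at every $p_j$, and $\sum\theta_j\le10s$.
\item $g_0$ has at most $14s$ branch points on $M$, each of branch order
exactly $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a line bundle $S$ with $S^2=K$. We first find a $g_0$, conical at the
ends, whose branch orders on $M$ are even and have a sum $B$ satisfying
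\begin{equation}\label{eq:B}
 B+\sum\theta_j\le10s .
\end{equation}

\emph{The irreducible case.}
Let $\mathcal E$ be the flat bundle whose sections are the maps
$y\colon\widetilde M\to\C^2$ with $y\circ\tau=\rho(\tau)y$. At $p_j$, choose
a unitary basis $e_1,e_2$ with $[e_1,e_2]=1$ in which the local monodromy is
$\diag(e^{2\pi\ii\alpha_j},e^{-2\pi\ii\alpha_j})$, where
$0\le\alpha_j\le\frac12$. Extend $\mathcal E$ over $p_j$ by the frame
$z^{\alpha_j}e_1$, $z^{-\alpha_j}e_2$. The extension has degree zero. Put
$m=3\gamma+n$ and consider the equation
\[
 [y,dy]=\psi^2,\qquad y\in H^0(\mathcal E(mp_1)),\quad\psi\in H^0(S(mp_1)).
\]
Both sides lie in $H^0(K(P+2mp_1))$. So we have $7\gamma+3n-1$ homogeneous
quadratic equations in at least $3m+2-2\gamma=7\gamma+3n+2$ unknowns. There is
a nonzero solution, and it has $y\ne0$.

Let $g_0$ be the ratio of the two components of $y$. It is equivariant, and
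it is nonconstant because $\rho$ is irreducible. In particular $\psi\ne0$. It
is conical at $p_j$, since after a rotation it is $z^{2\alpha_j}$ times a
meromorphic function. Moreover
\[
 \frac{|dg_0|}{1+|g_0|^2}=\frac{|\psi|^2}{|y|^2}.
\]
Hence the branch order at a point of $M$ is $2\ord\psi-2\ord y$. At $p_j$,
after cancelling the twist by $mp_1$, we have $|y|^2\le C|z|^{-1}$, so
$\theta_j-1\le2\ord_{p_j}\psi+1$. Since $\psi$ has $\gamma-1+m$ zeros, we get
$B+\sum\theta_j\le8\gamma+4n$.

\emph{The reducible case.}
We may assume $\rho=\diag(\chi,\chi^{-1})$. Extend the flat line bundle of
$\chi$ to a bundle $\Lambda$ on $\overline M$ by frames $z^{\alpha_j}$ with
$0\le\alpha_j<1$. Then $\deg\Lambda=-\sum\alpha_j$. Put
$m=2\gamma+n+\sum\alpha_j$, an integer less than $2s$. The space
$H^0(\Lambda S(mp_1))$ has dimension at least $2\gamma+n$, while the first
cohomology of $M$ with coefficients twisted by $\chi^2$ has dimension at most
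$2\gamma+n-1$. So for some $\psi\ne0$ in this space the class of $\psi^2$
vanishes. This means that $\psi^2=dg_0$ with $g_0\circ\tau=\chi(\tau)^2g_0$.

Let $\kappa_j$ be the real order of $dg_0$ at $p_j$. Then $\kappa_j\ge0$ for
$j\ge2$, $\kappa_1\ge-2m$, and $B+\sum\kappa_j=2\gamma-2$. Equivariance
excludes a logarithmic term in $g_0$, and also a constant term if
$\kappa_j\notin\Z$. Thus $g_0$ is conical with $\theta_j=|\kappa_j+1|$, and
$B+\sum\theta_j\le2\gamma-2+n+4m\le10s$.

\emph{Splitting the branch points.}
We now use Schiffer variations; see \cite[Chapters XI and XV]{ACG} for the
deformation theory, and \cite{FR} for their use on branched projective
structures. Let $d=\dim H^0(K^2(P))\le3s$. Choose unbranched points
$x_1,\dots,x_d\in M$ such that no nonzero element of $H^0(K^2(P))$ vanishes at
all of them. Take disjoint discs $|z|<2$ in $M$ about the branch points and
the $x_l$. We choose the coordinates so that a branch of $g_0$, followed by a
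M\"obius transformation, equals $z^{2r+1}$ at a branch point of order $2r$
and $z$ at $x_l$.

For small $\varepsilon$ and $t=(t_1,\dots,t_d)$, compare these two models with
\[
 (2r+1)\int_0^w(w^r-\varepsilon)^2\,dw\qquad\text{and}\qquad
 w-\frac{2t_l}{w}-\frac{t_l^2}{3w^3}
\]
respectively. If $\varepsilon\ne0$, the first function has $r$ branch points,
each of order $2$. The second has derivative $(1+t_l/w^2)^2$. It is unbranched
if $t_l=0$, and otherwise it has three branch points of order $2$, including
its pole.

Equating each function with its model defines a coordinate change $w=w(z)$
close to the identity on $\frac12<|z|<1$. Remove the discs $|z|\le\frac12$ and
glue in $w$-discs by these maps. We obtain a holomorphic family of marked
punctured Riemann surfaces $M_{\varepsilon,t}$. Each carries a
$\rho$-equivariant function which equals $g_0$ outside the discs.

At $(\varepsilon,t)=(0,0)$, the Kodaira--Spencer class of
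$\partial/\partial t_l$ is represented by $\pm2z^{-1}\partial/\partial z$. Its
pairing with $H^0(K^2(P))$ is a nonzero multiple of evaluation at $x_l$. Hence
$t$ is a local coordinate on Teichm\"uller space, which is a point if $d=0$.
So for small $\varepsilon\ne0$ there is a $t$ for which $M_{\varepsilon,t}$ is
isomorphic to $M$ as a marked surface. The transported function has the same
monodromy and the same exponents $\theta_j$. It has at most $B/2+3d\le14s$
branch points, all of order $2$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\overline M$ be a closed Riemann surface of genus $\gamma$, let
$P\subset\overline M$ consist of $n\ge1$ points, and put
$M=\overline M\setminus P$. Let $I\subset P$ be nonempty, and let
$\rho\colon\pi_1(M)\to\SU(2)$ be any homomorphism. Then there is a complete
conformal \cmc{} immersion $f\colon M\to H^3$ with the following properties:
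\begin{enumerate}
\item[(i)] The monodromy of $f$ is $\rho$.
\item[(ii)] The ends in $I$ are irregular, and those in $P\setminus I$ are
regular.
\item[(iii)] $\TA(f)\le412\pi(\gamma+n)$.
\end{enumerate}
Moreover, $f$ lies in a one-parameter family of such immersions with pairwise
distinct Hopf differentials.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\section{Irreducible surfaces and least total curvature}\label{sec:cor}

A free group has an irreducible representation in $\SU(2)$ exactly when its
rank is at least two. This gives the first consequence.

\begin{corollary}
The surface $M$ admits an irreducible complete conformal \cmc{} immersion of
finite total curvature with all ends irregular if and only if $M$ is neither
$\C$ nor $\C\setminus\{0\}$.
\end{corollary}

The second consequence determines the least total curvature up to a constant
factor, uniformly in $M$ and $\rho$.

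\begin{corollary}
Let $T(M,\rho)$ be the infimum of $\TA(f)$ over the complete conformal \cmc{}
immersions of $M$ of finite total curvature with monodromy $\rho$ and all ends
irregular. Then
\[
 4\pi(\gamma+n-1)\le T(M,\rho)\le412\pi(\gamma+n).
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The lower bound follows from
\eqref{eq:TA}, because $\theta_j>0$ and $\ord_{p_j}Q\le-3$.
\end{proof}

Linear growth is also unavoidable when regular ends are present, since the
Cohn-Vossen inequality gives $\TA(f)\ge2\pi(2\gamma+n-2)$.

\section{Cycles through saddle points}\label{sec:saddle}

Number the ends so that $p_1\in I$, and put
\[
 M'=\overline M\setminus I,\qquad\widehat M=\overline M\setminus\{p_1\}.
\]
Fix distinct points $q_1,\dots,q_b\in M$ and let $R=5\gamma+b$.

\begin{definition}
A \emph{pass} of a holomorphic function $h$ is an oriented piecewise smooth
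arc with an interior point $x$, its \emph{summit}, such that:
\begin{enumerate}
\item Near $x$, the arc is the positively oriented real axis of a coordinate
in which $h=h(x)-z^2$.
\item $\Re h<\Re h(x)$ on the rest of the arc.
\end{enumerate}
The \emph{level} of the pass is $\Re h(x)$.
\end{definition}

If $\Re h$ is maximal along a cycle only at a single summit, then that summit
dominates the period of $e^{\lambda h}$ times a fixed nowhere vanishing form,
and the period is nonzero for large $\lambda$. The next proposition provides a
function of small degree for which cancellation is possible on all cycles at
once.

\begin{proposition}\label{prop:pass}
There are a meromorphic function $h_*$ on $\overline M$, holomorphic on $M'$,
passes $E_1,\dots,E_L$ of $h_*$ in $M$ with distinct summits $x_1,\dots,x_L$,
and closed curves $\Gamma_1,\dots,\Gamma_N$ in $M$ generating $H_1(M',\Z)$,
such that:
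\begin{enumerate}
\item Each of $q_1,\dots,q_b$ is a summit.
\item For each $i$ there is a number $\ell_i$ such that $\Gamma_i$ is composed
of passes $E_l^{\pm1}$ of level $\ell_i$ and of arcs on which
$\Re h_*<\ell_i$.
\item Let $c_{il}$ be the signed number of occurrences of $E_l$ in this
decomposition. The matrix $(c_{il})$ has rank $N$, and its kernel contains a
vector with no zero entry.
\item $L\le2R+2(n-1)$. The pole of $h_*$ at $p_1$ has order at most
$2R+n+2\gamma$, and the orders of its other poles add up to at most $R+n-1$.
\end{enumerate}
\end{proposition}

\subsection*{A function with separated valleys}
If $h=h(a)-z^k$ on a coordinate disc about $a$, we call the $k$ sectors
$\Re z^k>0$ the \emph{valleys} of $h$ at $a$. The following lemma is the
source of the linear bound.

\begin{lemma}\label{lem:valley}
There is a nonconstant $h_0\in H^0(\cO((3\gamma+b+1)p_1))$, critical at
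$q_1,\dots,q_b$, with the following property. At each critical point
$a\in\widehat M$, the valleys do not all lie in the same component of
$\{\Re h_0<\Re h_0(a)\}$.
\end{lemma}

\begin{proof}
By the theorem of Gunning and Narasimhan \cite{GN}, the open Riemann surface
$\widehat M$ carries a holomorphic function $\Phi$ without critical points.
Let $V\subset H^0(\cO((3\gamma+b+1)p_1))$ consist of the functions which
vanish at a fixed point of $\widehat M$ and are critical at $q_1,\dots,q_b$.
Then $\dim V\ge2\gamma+1$. The set
\[
 \{h\in V;\ e^h\,d\Phi\text{ is exact on }\widehat M\}
\]
is defined by $2\gamma$ entire equations and contains $0$. It therefore has a
component of positive dimension, and so it is unbounded. Thus it contains a
sequence $\lambda_\nu h_\nu$ with $\lambda_\nu\to+\infty$ and
$h_\nu\to h_0\ne0$ in $V$. The limit $h_0$ is nonconstant. Write
$e^{\lambda_\nu h_\nu}d\Phi=dG_\nu$.

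Suppose that the property fails at a critical point $a$. Subtracting constants
from the $h_\nu$, we may assume $h_0=-w$ on a closed disc $U$ about $a$, where
$w=z^k$ and $k\ge2$. Since all valleys lie in one component of
$\{\Re h_0<0\}$, for small $\varepsilon>0$ we can join the $k$ pieces of
$U\cap\{\Re w\ge2\varepsilon\}$ by finitely many arcs in
$\{\Re h_0\le-2\varepsilon\}$. Let $T$ be the union of the pieces and the
arcs, and normalize $G_\nu$ to vanish at a point of $T$. For large $\nu$,
\[
 |G_\nu|\le Ce^{-3\varepsilon\lambda_\nu/2}\quad\text{on }T .
\]

Let $x$ be a point with $|w(x)|=\varepsilon$. Move from $x$ so that $w$ has
constant velocity $1+\ii$ if $\Im w(x)\ge0$, and $1-\ii$ otherwise, until
$\Re w=2\varepsilon$. This path stays in
$\varepsilon/2\le|w|\le6\varepsilon$ and ends in $T$. For large $\nu$, the
derivative of $\Re h_\nu$ along it is at most $-\frac12$, and
$\Re h_\nu(x)\ge-5\varepsilon/4$. Integrating $dG_\nu$ along the path, we find
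that $\Psi_\nu=G_\nu e^{-\lambda_\nu h_\nu}$ satisfies
\[
 |\Psi_\nu(x)|\le C\lambda_\nu^{-1}+Ce^{-\varepsilon\lambda_\nu/4},
\]
uniformly in $x$. By the maximum principle, $\Psi_\nu$ and $d\Psi_\nu$ tend to
zero uniformly near $a$. On the other hand,
\[
 d\Psi_\nu+\lambda_\nu\Psi_\nu\,dh_\nu=d\Phi ,
\]
and by Hurwitz's theorem $h_\nu$ has critical points tending to $a$.
Evaluating at these points gives $d\Phi(a)=0$, a contradiction.
\end{proof}

\subsection*{Unfolding the critical points}
\begin{proof}[Proof of Proposition~\ref{prop:pass}]
Take $h_0$ from Lemma~\ref{lem:valley}, and put $u=\Re h_0$ and
$M'_\ell=\{x\in M';\ u(x)<\ell\}$. Let $A$ be the union of
$I\setminus\{p_1\}$ and the set of critical points of $h_0$ in $\widehat M$.
About the points $a\in A$ choose small disjoint discs $U_a=\{|z|<2\delta\}$,
with $U_a\cap P\subset\{a\}$, on which $h_0=h_0(a)-z^{k_a}$. Since $dh_0$ has
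at most $R$ zeros,
\begin{equation}\label{eq:count}
 \sum_{a\in A}(k_a-1)\le R,\qquad\sum_{a\in A}k_a\le2R+n-1 .
\end{equation}
When $a$ is fixed we write $k=k_a$ and $\zeta=e^{2\pi\ii/k}$. The $v$-th
valley contains the \emph{base point} $z=\delta\zeta^v$, for $v\in\Z/k$.

\emph{Local models.}
For each $a\in A$ we choose a function $\Pi_a$, a vector space $\cP_a$
containing $\Pi_a+z^k$, and a graph made of passes of $\Pi_a$ of level $0$.
Let $r$ be a large fixed number.

Suppose first that $a\in M'$. Color $v\in\Z/k$ by the component of $M'_{u(a)}$
containing the $v$-th base point. Removing finitely many points does not
disconnect an open set, so by Lemma~\ref{lem:valley} the coloring is not
constant. Let $\Pi_a$ be the polynomial given by Lemma~\ref{lem:tree} in the
appendix. Translate its variable so that $\Pi_a'(0)=0$ if
$a\in\{q_1,\dots,q_b\}$, and $\Pi_a'(0)\ne0$ otherwise. Let $\cP_a$ consist of
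the polynomials of degree less than $k$, with no linear term in the first
case. The lemma gives $k-1$ passes which form a connected graph on the points
$r\zeta^v$. Each of them joins points of different colors.

Suppose next that $a\in I$. Let $\Pi_a=z^{-k}-z^k$, and let $\cP_a$ be spanned
by $z^{-k},\dots,z^{k-1}$. The $2k$ critical points $z^{2k}=-1$ are simple and
have imaginary critical values. We have
\[
 \Re\Pi_a=(|z|^{-k}-|z|^k)\cos(k\arg z).
\]
So there are $2k$ passes, one through each critical point, which form a closed
curve going once around $0$. It visits alternately the points $r\zeta^v$ and
the \emph{inner vertices} $\frac12e^{\pi\ii/k}\zeta^v$.

In every case, Lagrange or Hermite interpolation shows that the elements of
$\cP_a$ take arbitrary values at the summits of $\Pi_a$.

\emph{The function $h_*$.}
By (R), there is a linear map $J$ which assigns to $(f_a)\in\prod\cP_a$ a
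meromorphic function, holomorphic on $M'$, that equals $f_a+O(z^{k_a})$ at
each $a$ and has a pole of order at most $\sum k_a+2\gamma$ at $p_1$. For small
$\varepsilon>0$ and small $\pi=(\pi_a)\in\prod\cP_a$, put
\[
 f_a(z)=\varepsilon^{k}(\Pi_a+\pi_a)(z/\varepsilon)+z^{k}\in\cP_a,\qquad
 h_{\varepsilon,\pi}=h_0+J((f_a)).
\]
The coefficients of $f_a$ are $O(\varepsilon)$. Hence
$h_{\varepsilon,\pi}\to h_0$ locally uniformly on $M'$ as $\varepsilon\to0$,
and on $|z|\le\delta$ we have
\begin{equation}\label{eq:local}
 h_{\varepsilon,\pi}(z)-h_0(a)
 =\varepsilon^{k}(\Pi_a+\pi_a)(z/\varepsilon)+z^{k}\,O(\varepsilon).
\end{equation}

The rescaled function
$\varepsilon^{-k}(h_{\varepsilon,\pi}(\varepsilon z)-h_0(a))$ thus tends to
$\Pi_a+\pi_a$. It has a simple critical point near each summit of $\Pi_a$, and
the critical value is holomorphic in $\pi$. In the limit $\varepsilon=0$, the
differential of these critical values at $\pi=0$ is evaluation at the summits,
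which is surjective. By (S), we can choose $\pi=\pi(\varepsilon)\to0$ so that
all these critical values are exactly those of the models. Put
$h_*=h_{\varepsilon,\pi(\varepsilon)}$, with $\varepsilon$ small.

Scale the model passes by $\varepsilon$ and adjust them slightly near their
summits. They become passes of $h_*$ of level exactly $u(a)$. If $a$ is one of
$q_1,\dots,q_b$, then $dh_*(a)=0$ by \eqref{eq:local}, so $a$ is a summit.
Otherwise $a$ is not a summit, and we move the passes off $a$ if necessary.
For $\varepsilon r\le|z|\le\delta$, equation \eqref{eq:local} gives
\[
 h_*-h_0(a)=-z^k\bigl(1+O(1/r)+O(\varepsilon)\bigr).
\]
We may therefore prolong the passes radially from $\varepsilon r\zeta^v$ to the
base points. These are the passes $E_l$. Assertion (1) holds, and (4) follows
from \eqref{eq:count}.

\emph{The cycles.}
For each value $\ell\in u(A)$ define a finite graph $\mathcal G_\ell$. Its
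edges are the passes of level $\ell$. Its vertices are the components of
$M'_\ell$ and the inner vertices of the ends of level $\ell$. By the choice of
the models, \emph{no edge of $\mathcal G_\ell$ joins a vertex to itself}.

Choose a basis of $H_1(\mathcal G_\ell,\Z)$ consisting of closed edge paths.
Turn each of them into a closed curve in $M$ by joining base points inside
$M'_\ell\cap M$. The joining arcs can be fixed independently of $\varepsilon$,
so $\Re h_*<\ell$ on them when $\varepsilon$ is small. The curves obtained
from all levels are the $\Gamma_i$, and (2) holds.

The rows of $(c_{il})$ belonging to one level are independent, and different
levels use different passes. So the rank is $N$. Label the vertices of each
graph by distinct numbers, and assign to each edge the difference of the
labels at its endpoints. This is a vector in the kernel with no zero entry,
which proves (3).

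It remains to show that the $\Gamma_i$ generate $H_1(M',\Z)$. The map
$h_0\colon\widehat M\to\C$ is a finite covering, unbranched off $A$. Let
$\ell\in u(A)$, and let $\ell'$ be the next value in $u(A)$, or $\infty$ if
there is none. Pushing down the gradient lines of $u$ deforms any loop in
$M'_{\ell'}$ into the union of $M'_\ell$ and the sets $U_a\cap M'$ with
$u(a)=\ell$. Each component of $U_a\cap M'_\ell$ contains a base point. Any
path in $U_a\cap M'$ between base points is homotopic to a succession of
passes. So our loop is homotopic in $M'$ to one made of passes of level $\ell$
and arcs in $M'_\ell$. Subtracting a combination of the $\Gamma_i$ of level
$\ell$ leaves a cycle in $M'_\ell$. For the lowest level, $M'_\ell$ is a
disjoint union of half-planes. The assertion follows by induction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Take $g_0$ from Proposition~\ref{prop:g}, and let $q_1,\dots,q_b$ be its
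branch points on $M$, so that $b\le14s$. As before, $p_1\in I$. A
\emph{section} will mean a holomorphic map $y$ to $\C^2$ with
$y\circ\tau=\rho(\tau)y$. By \eqref{eq:lift}, we need sections $Y,Z$ on $M$,
the columns of $F^{-1}$, such that
\begin{equation}\label{eq:YZ}
 [Y,Z]=1,\qquad[dY,dZ]=0,\qquad(dY,dZ)\ne(0,0)\ \text{everywhere}.
\end{equation}

\subsection*{Step 1: A frame}
The sections proportional to ${}^t(g_0,1)$ form a line bundle $\mathcal L$ on
$M$. When working near $p_j$, we rotate so that $g_0=z^{\theta_j}$. The local
monodromy is then $\diag(e^{2\pi\ii\nu_j},e^{-2\pi\ii\nu_j})$ for a real number
$\nu_j$ with $2\nu_j-\theta_j\in\Z$. We may add integers to $\nu_j$, and we
choose $\nu_j>\theta_j$. Extend $\mathcal L$ over $p_j$ by the frame
$z^{-\nu_j}\,{}^t(z^{\theta_j},1)$.

Let $y\ne0$ be a meromorphic section of the extension. Take a meromorphic
$1$-form with only simple poles and with residue $-\ord_xy$ at each $x\ne p_1$.
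The period map $H^0(K(2\gamma p_1))\to H^1(\widehat M,\C)$ is surjective. For
$\gamma\ge1$ this holds because its domain has dimension $3\gamma-1$ and its
kernel has dimension $\gamma-1$. So we can correct our form by an element of
$H^0(K(2\gamma p_1))$ to a form $\xi_0$ with all periods in $2\pi\ii\Z$. Then
\[
 W=y\exp\int\xi_0
\]
is a nowhere vanishing holomorphic section of $\mathcal L$ on $\widehat M$
(compare \cite[Section 2]{FO}). Near $p_j$, write
$W=W_2\,{}^t(z^{\theta_j},1)$. For $j\ge2$, the function $z^{\nu_j}W_2$ is
holomorphic and nonzero at $p_j$. At $p_1$, the form $dW_2/W_2$ has a pole of
order at most $2\gamma+1$.

Since $M$ is Stein, there is a section $X$ on $M$ with $[W,X]=1$. Define
holomorphic $1$-forms $\mu,\beta,\eta$ on $M$ by
\[
 dW=\mu W+\beta X,\qquad dX=\eta W-\mu X .
\]
The order of $\beta=[W,dW]$ is the branch order of $g_0$. Thus the zeros of
$\beta$ are $q_1,\dots,q_b$, and they are all double.

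\subsection*{Step 2: Reduction to one abelian period problem}
For a holomorphic function $h$ on $M$, put
\[
 \xi=\mu-\tfrac12dh,\qquad
 \Omega_h=e^h\Bigl(\eta+\frac{\xi^2}{\beta}\Bigr).
\]
Suppose that
\begin{enumerate}
\item[(a)] $\xi$ has a simple zero at each of $q_1,\dots,q_b$, so that
$\Omega_h$ is holomorphic on $M$;
\item[(b)] $\Omega_h=-d\phi$ for a function $\phi$ on $M$.
\end{enumerate}
Set
\[
 Y=e^{-h/2}W,\qquad Z=e^{h/2}X+\phi Y .
\]
Then $[Y,Z]=1$, and differentiation gives
\[
 dY=e^{-h/2}(\xi W+\beta X),\qquad
 dZ=\phi\,dY-e^{h/2}\Bigl(\frac{\xi^2}{\beta}W+\xi X\Bigr)
   =\Bigl(\phi-e^h\frac{\xi}{\beta}\Bigr)dY .
\]
Hence $[dY,dZ]=0$. Where $\beta\ne0$ we have $dY\ne0$. At a zero of $\beta$,
condition (a) gives $dZ=-e^{h/2}(\xi^2/\beta)W\ne0$. So \eqref{eq:YZ} holds,
and $F=(Y,Z)^{-1}$ defines a conformal \cmc{} immersion of $M$ with monodromy
$\rho$.

Write $Y=Y_2\,{}^t(g_0,1)$ and $\vartheta=dY_2/Y_2$. The identity
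$(F^{-1}dF)Y=-dY$ and \eqref{eq:data} give
\begin{equation}\label{eq:gomega}
 g=g_0+\frac{dg_0}{\vartheta},\qquad\omega=\frac{\vartheta^2}{dg_0}.
\end{equation}

\subsection*{Step 3: The choice of $h$}
Apply Proposition~\ref{prop:pass} to $q_1,\dots,q_b$. By (R), there are
functions $\varphi_0,\dots,\varphi_L\in H^0(\cO((2L+2\gamma)p_1))$ such that,
for $1\le l,l'\le L$,
\[
 \varphi_0(x_l)=0,\quad d\varphi_0(x_l)=2\mu(x_l),\qquad
 \varphi_{l'}(x_l)=\delta_{ll'},\quad d\varphi_{l'}(x_l)=0 .
\]
Put $m_1=4R+4n+2\gamma$. For the other $p_j\in I$, let $m_j$ be one more than
the order of the pole of $h_*$ at $p_j$. For $p_j\notin I$, put $m_j=0$. By
Proposition~\ref{prop:pass}(4), at each $p_j\in I$ the number $m_j$ exceeds the
pole orders of $h_*$ and of all the $\varphi_l$. Moreover
\begin{equation}\label{eq:deg}
 \sum m_j\le5R+6n+2\gamma=27\gamma+6n+5b\le97s .
\end{equation}
Since $m_1-2L\ge2\gamma$, (R) also gives a function $\varphi_\infty$,
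holomorphic on $M'$, which vanishes at least twice at every summit and has a
pole of order exactly $m_j$ at each $p_j\in I$. We take
\begin{equation}\label{eq:h}
 h=\lambda h_*+\varphi_0+\varphi_\infty+\sum_{l=1}^L\kappa_l\varphi_l ,
\end{equation}
where $\lambda\to+\infty$ and the constants $\kappa_l$ are $O(\log\lambda)$.
This function is holomorphic on $M'$ and has a pole of order exactly $m_j$ at
each $p_j\in I$.

In the coordinate at $x_l$ in which $h_*=h_*(x_l)-z^2$, we have
\begin{align*}
 h&=\lambda h_*(x_l)+\kappa_l-\lambda z^2+O(|z|)+O(|z|^2\log\lambda),\\
 \xi&=(\lambda+O(\log\lambda))\,z\,dz,\\
 \beta&=(b_l+O(z))\,z^{2\epsilon_l}\,dz .
\end{align*}
Here $b_l\ne0$, and $\epsilon_l$ is $1$ if $x_l$ is a zero of $\beta$ and $0$
otherwise. Every zero of $\beta$ is a summit, so (a) holds for large $\lambda$.

\subsection*{Step 4: The periods along the curves $\Gamma_i$}
On a compact subset of $M$ where $\Re h_*\le\ell-\delta$, the form $\Omega_h$
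is $O(\lambda^Ce^{\lambda(\ell-\delta)})$ for some constant $C$. Near a summit,
substitute $z=x/\sqrt\lambda$ and use dominated convergence. We obtain
\[
 \int_{E_l}\Omega_h
 =C_l\,\lambda^{\epsilon_l+1/2}e^{\lambda h_*(x_l)+\kappa_l}(1+o(1)),\qquad
 C_l=\frac1{b_l}\int_{-\infty}^\infty x^{2-2\epsilon_l}e^{-x^2}dx\ne0 .
\]
For $t=(t_1,\dots,t_L)\in\C^L$, choose
\[
 \kappa_l=t_l-\log C_l-(\epsilon_l+\tfrac12)\log\lambda-\ii\,a_l(\lambda),
\]
where $a_l(\lambda)\in[0,2\pi)$ is congruent to $\lambda\Im h_*(x_l)$ modulo
$2\pi$. These constants are $O(\log\lambda)$ for bounded $t$. By
Proposition~\ref{prop:pass}(2),
\[
 e^{-\lambda\ell_i}\oint_{\Gamma_i}\Omega_h\ \longrightarrow\
 \sum_{l=1}^Lc_{il}\,e^{t_l}\qquad(i=1,\dots,N),
\]
locally uniformly in $t$. The left-hand side is holomorphic in $t$. By
Proposition~\ref{prop:pass}(3), the limit map has a zero, and its differential
is surjective there. By (S), for large $\lambda$ we can choose $t$ so that all
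$N$ periods vanish and their differential in $t$ is surjective. We fix such
$\lambda$ and $t$.

\subsection*{Step 5: The periods about the remaining ends}
The group $H_1(M,\Z)$ is generated by the $\Gamma_i$ and small loops about the
points $p_j\notin I$. Near such a point, $X'={}^t(-1/W_2,0)$ is a local section
with $[W,X']=1$. So $X=X'+\kappa W$ for a holomorphic function $\kappa$ on the
punctured disc. The forms belonging to $X'$ are $\mu'=dW_2/W_2$, $\eta'=0$ and
$\beta=-W_2^2\,dg_0$, and we have
\[
 \mu=\mu'-\kappa\beta,\qquad\eta=d\kappa+2\kappa\mu'-\kappa^2\beta .
\]
It follows that
\[
 \Omega_h=d(e^h\kappa)-e^h\,\frac{(\mu'-\frac12dh)^2}{W_2^2\,dg_0}.
\]
Since $h$ is holomorphic at $p_j$, the last term has order
$2\nu_j-\theta_j-1$. This is a nonnegative integer, so the period about $p_j$
vanishes. Thus (b) holds, and Step 2 gives an immersion $f$ with monodromy
$\rho$.

\subsection*{Step 6: The ends and the total curvature}
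Near $p_j$ we have $\vartheta=dW_2/W_2-\frac12dh$. This form has a pole of
order exactly $m_j+1$; at $p_1$ we use that $m_1>2\gamma$. If $p_j\notin I$,
its residue is $-\nu_j$. By \eqref{eq:gomega},
\[
 g=z^{\theta_j}\Bigl(1+\frac{\theta_j\,dz}{z\,\vartheta}\Bigr).
\]
The factor in parentheses is holomorphic at $z=0$. Its value there is $1$ if
$p_j\in I$, and $1-\theta_j/\nu_j\ne0$ otherwise. Hence $g$ is conical with
exponent $\theta_j$, and $\TA(f)$ is finite. Also
\[
 ds\asymp|z|^{-2m_j-1-\theta_j}|dz|,\qquad\ord_{p_j}Q=-2m_j-2 .
\]
So $f$ is complete, and $p_j$ is irregular exactly when $m_j\ge1$, that is,
when $p_j\in I$. By \eqref{eq:TA}, Proposition~\ref{prop:g} and \eqref{eq:deg},
\[
 \TA(f)=2\pi\Bigl(2\gamma-2+n+\sum\theta_j+2\sum m_j\Bigr)
 \le2\pi(2s+10s+194s)=412\pi s .
\]

Finally, replace $\varphi_\infty$ in \eqref{eq:h} by $c\,\varphi_\infty$, where
$c$ is real and close to $1$. By the surjectivity in Step 4 and the implicit
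function theorem, we can adjust $t$ smoothly so that the periods still vanish.
Condition (a) and Steps 5 and 6 are unaffected. The leading coefficient of $Q$
at $p_1$ is that of $\vartheta^2$, which is a fixed nonzero multiple of $c^2$.
This gives the one-parameter family and completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}
The numbers $m_j$ with $p_j\in I$ may be replaced in Step 3 by any larger
integers. So all sufficiently large even orders of poles of $Q$ occur at the
irregular ends, and the total curvature can be raised by any multiple of
$4\pi$ without changing $M$, $I$ or $\rho$.
\end{remark}

\section{An obstruction in genus one}\label{sec:torus}

The hypothesis $I\ne\emptyset$ cannot be dropped, even if the monodromy is left
free and no bound is imposed on the finite total curvature.

\begin{proposition}
For all but countably many once-punctured tori $M$, every complete conformal
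\cmc{} immersion of $M$ with finite total curvature has an irregular end.
\end{proposition}

\begin{proof}
Suppose that the end is regular. We have $Q\not\equiv0$, since otherwise $M$
would cover a horosphere and be simply connected. As $Q$ has at most a double
pole, it has at most two zeros. The hyperbolic Gauss map $G$ is a nonconstant
meromorphic function on $\overline M$, and it satisfies (see \cite{UYdual})
\[
 dF\,F^{-1}=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{dG}.
\]
The left-hand side is holomorphic on $M$, so every branch point of $G$ in $M$
is a zero of $Q$. Hence $G$ has at most three critical values on $\overline M$.
After a M\"obius transformation they lie in $\{0,1,\infty\}$, and there are
only countably many such coverings of the sphere.
\end{proof}

\appendix
\section{}

The following lemma was used in Section~\ref{sec:saddle}. Put
$\zeta=e^{2\pi\ii/k}$.

\begin{lemma}\label{lem:tree}
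Given $k\ge2$ and a nonconstant coloring of $\Z/k$, there is a polynomial
$\Pi=-z^k+\cdots$ of degree $k$ such that:
\begin{enumerate}
\item Its critical points are simple, and its critical values are imaginary.
\item The set $\{\Re\Pi<0\}$ has $k$ components $V_v$ $(v\in\Z/k)$, where $V_v$
contains $r\zeta^v$ for all large $r$.
\item The two valleys of each critical point lie in components $V_v$ and
$V_{v'}$ with $v$ and $v'$ of different colors. The $k-1$ edges $vv'$ form a
connected graph on $\Z/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first write the cycle $v\mapsto v+1$ as a product of $k-1$ transpositions,
each exchanging elements of different colors. This is clear for $k=2$. For
$k\ge3$, take adjacent elements $v,v'$ of different colors, and a third
element. After possibly exchanging $v$ and $v'$, the third element differs in
color from $v'$. Deleting $v$ then leaves a nonconstant coloring. Our cycle is
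the product, in one order or the other, of $(v\ v')$ and the cycle with $v$
deleted. The claim follows by induction.

Now use the left half-plane as base for the fundamental group of
$\C\setminus\{\ii,2\ii,\dots,(k-1)\ii\}$. Assign the transpositions to the loops
which leave this half-plane only to encircle one of the removed points. Order
them so that a large counterclockwise circle acts by $v\mapsto v+1$. Riemann's
existence theorem gives a connected covering of the sphere of degree $k$, with
$k-1$ simple branch points and total ramification over $\infty$. By the
Riemann--Hurwitz formula it has genus zero. So it is a polynomial, which we
normalize to $-z^k+\cdots$.

Each of the $k$ sheets over the left half-plane contains the far part of
exactly one ray $\{r\zeta^v;\ r>0\}$. The large circle permutes the sheets in
this cyclic order. After multiplying $z$ by a power of $\zeta$, the sheet
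labelled $v$ is therefore $V_v$. The valleys of a critical point lie in the two
sheets exchanged by its transposition. The graph is connected because the
transpositions generate a transitive group.
\end{proof}

\end{document}
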